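\documentclass[a4paper,10pt]{amsart}
\usepackage[top=35mm,bottom=35mm,left=33mm,right=33mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\Nm{\mathrm{N}}

\title[Coprime-universal forms]{Coprime-Universal Forms:\\ a Counterexample and Proofs by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Bordignon and Cherubini gives, for each prime $p$, a finite test for a positive-definite integral quadratic form to represent all positive integers coprime to $p$. We show that the test is incorrect for $p=5$: an explicit form in five variables passes it and misses $57$. For $p=11,17,19,31$ we derive the test from the $290$-Theorem by a short argument that needs neither modular forms nor a computer. We do not obtain a new proof for $p=7,13,23,29,37$, nor do we determine the correct test for $p=5$.
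\end{abstract}

\maketitle

\section{Introduction}

By the $290$-Theorem of Bhargava and Hanke \cite{BH}, a positive-definite integer-valued quadratic form represents every positive integer as soon as it represents the set $S_1$ in Table~\ref{table:S}. Its proof, like that of the earlier $15$-Theorem \cite{Bhargava}, goes by escalation: one repeatedly adjoins to a lattice a vector representing the least integer still missing.

A form is \emph{coprime-universal} for a prime $p$ if it represents every positive integer not divisible by $p$. The corresponding question is the following.

\begin{problem}\label{problem}
Find a finite set of integers coprime to $p$ such that every positive-definite integral form representing them is coprime-universal for $p$.
\end{problem}

Rouse \cite{Rouse} answered this for $p=2$, assuming a conjecture on three ternary forms, and DeBenedetto and Rouse \cite{DR} did so for $p=3$. The main theorem of Bordignon and Cherubini \cite[Theorem~1.3]{BC} quotes these two cases and states an answer $S_p$ for every other prime. For $p=5,23,29,31$ it assumes that certain ternary forms are coprime-universal \cite[Conjecture~1.2]{BC}.

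\begin{table}[ht]
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{r|c}
\hline
$p$ & $S_p$\\ \hline
$1$ & $1,2,3,5,6,7,10,13,14,15,17,19,21,22,23,26,$\\
    & $29,30,31,34,35,37,42,58,93,110,145,203,290$\\ \hline
$5$ & $(S_1\cup\{38,39,46,47,53,61,62,74,78\})\setminus5\ZZ$\\ \hline
$\geq11$ & $S_1\setminus p\ZZ$\\ \hline
\end{tabular}
\medskip
\caption{The set $S_1$ of \cite{BH} and the sets of \cite{BC} considered here.}\label{table:S}
\end{table}

Our aim was a simpler proof of that theorem at full strength. We fall short of this, and for $p=5$ the stated conclusion is false. Throughout the paper, put
\[
T(x,y,z)=x^2+xy+2y^2+xz+yz+3z^2 .
\]

\begin{theorem}\label{thm:57}
The form $F=T(x,y,z)+19(s^2+w^2)$ represents every positive integer other than $10$ and $57$, and misses these two. In particular, $F$ represents $S_5$ but is not coprime-universal for $5$, and every solution of Problem~\ref{problem} for $p=5$ contains $57$.
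\end{theorem}

This is unconditional. Hence the case $p=5$ of \cite[Theorem~1.3]{BC} could hold only vacuously, through the failure of its hypothesis, which is derived from GRH in \cite[Theorem~1.9]{BC}. The faulty step is \cite[Example~6.2]{BC}. The exceptions $10,38,57$ of $T+19w^2$ are found there, but it is then asserted that each escalation by $38$ represents $57$. The form $F$ is such an escalation, the new vector being $(s,w)=(1,1)$.

On the positive side, we give a simpler proof of the following cases.

\begin{theorem}\label{thm:main}
Let $p\in\{11,17,19,31\}$ or let $p\geq41$ be prime. If $p=31$, assume as in \cite{BC} that $Q_{31}=x^2+2y^2+2xz+yz+5z^2$ is coprime-universal for $31$. Then a positive-definite integral form is coprime-universal for $p$ exactly when it represents $S_1\setminus p\ZZ$.
\end{theorem}

The case $p\geq41$ is immediate, as noted in \cite{BC}. For each of the other four primes, the proof in \cite{BC} examines about six thousand quaternary forms by computer, more than $160$ of them by means of modular forms. We know of no other proof. We replace these computations by the next statement, which does not depend on the $290$-Theorem or on any conjecture.

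\begin{theorem}\label{thm:rigid}
Let $Q$ be a positive-definite integral form representing $1,2,3,5,6,7,10,14$.
\begin{enumerate}
\item[(i)] If $Q$ misses $22$ or $110$, it is coprime-universal for $11$.
\item[(ii)] If $Q$ misses $17$ or $34$, it is coprime-universal for $17$.
\item[(iii)] If $Q$ misses $19$, it is coprime-universal for $19$.
\item[(iv)] If $Q$ misses $31$ or $93$, it represents every value of $Q_{31}$.
\end{enumerate}
\end{theorem}

The idea is to start from the integer that is missed. We project the lattice away from the plane spanned by vectors representing $1$ and $2$. A missed integer then restricts the values of the projected form, through conditions that can be read off from prime factorizations (Section~\ref{sec:lattices}). Only three ternary and two quaternary forms survive. Their values are studied in Sections~\ref{sec:ternary} and~\ref{sec:quaternary}, and the three theorems are proved in Sections~\ref{sec:57}--\ref{sec:main}.

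Several ingredients are borrowed. Using the $290$-Theorem to discard universal forms is ``Method zero'' of \cite{BC}; we apply it before any enumeration instead of after. The projection is an instance of the usual gluing of lattices \cite[Chapter~4]{CS}. Moving representations between the classes of a genus is a classical device, see \cite{Kaplansky,Oh}, and so is the reduction of a quaternary form to a well-understood ternary one, see \cite{Bhargava}. For forms with even cross-terms, the possible pairs of exceptions were classified in \cite{Barowsky}.

\section{Quadratic forms, lattices and norms}\label{sec:lattices}

Let $L$ be a lattice with a positive-definite integer-valued quadratic form $Q$. The \emph{discriminant} of a ternary form $\frac12x^tAx$ is $\frac12\det A$.

For $D=4,7,8$, let $\OO_D$ be the ring of integers of $\QQ(\sqrt{-D})$. Its norm form $\Nm$ is, respectively,
\[
x^2+y^2,\qquad x^2+xy+2y^2,\qquad x^2+2y^2 .
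\]
Once $D$ is fixed, a \emph{norm} means a value of this form, zero included. The three rings are principal, so a positive integer is a norm if and only if each inert prime divides it to an even power. The inert primes are those congruent to $3$ modulo $4$, to $3,5,6$ modulo $7$, and to $5,7$ modulo $8$, respectively.

Suppose that $L$ represents $1$ and $2$. The two vectors span a form $x^2+jxy+2y^2$ with $|j|\leq2$, so $L$ contains a copy of some $\OO_D$. Fix one, and write $v\in L$ as
\[
v=\frac{\alpha(v)}{\sqrt{-D}}+v',\qquad \alpha(v)\in\QQ(\sqrt{-D}),\quad v'\perp\OO_D .
\]
For $\beta\in\OO_D$, the trace of $\bar\beta\alpha(v)/\sqrt{-D}$ is the integer $Q(v+\beta)-Q(v)-Q(\beta)$. As $\sqrt{-D}$ generates the different, $\alpha(v)\in\OO_D$. Setting $M(v)=DQ(v')$, we get
\begin{equation}\label{eq:split}
DQ(v)=\Nm(\alpha(v))+M(v).
\end{equation}
Thus $M$ is an integer-valued positive-semidefinite form on $L$. Let $V$ be its set of values. If $m\in V$, then $k^2m\in V$ for all $k\in\ZZ$, and $-m$ is congruent to a norm modulo $D$.

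\begin{lemma}\label{lem:key}
The lattice $L$ represents $n$ if and only if $Dn-m$ is a norm for some $m\in V$. More precisely, if $Dn=\Nm(\beta)+M(v)$ with $\beta\in\OO_D$, then some $v_1\in v+\OO_D$ has $Q(v_1)=n$ and $\alpha(v_1)=\varepsilon\beta$, where $\varepsilon$ is a unit.
\end{lemma}

\begin{proof}
Necessity is \eqref{eq:split}. Conversely, if $Dn=\Nm(\beta)+M(v)$, then $\Nm(\beta)\equiv\Nm(\alpha(v))\pmod D$. Now the norm modulo $D$ determines an element modulo $\sqrt{-D}$ up to a unit:
\begin{itemize}
\item for $D=4$, the classes $0,1,i,1+i$ modulo $2$ have norms $0,1,1,2$ modulo $4$;
\item for $D=7$, the norm induces the squaring map on $\OO_7/(\sqrt{-7})=\mathbb F_7$;
\item for $D=8$, the class of $a^2+2b^2$ modulo $8$ determines $\pm a$ modulo $4$ and $b$ modulo $2$.
\end{itemize}
So $\varepsilon\beta=\alpha(v)+\gamma\sqrt{-D}$ with $\gamma\in\OO_D$, and we take $v_1=v+\gamma$.
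\end{proof}

We use the lemma in two ways. First, it gives a sieve:
\begin{equation}\label{eq:sieve}
\text{if $L$ misses $t$, then $Dt-k^2m$ is not a norm for any $m\in V$ and $k\geq0$.}
\end{equation}
Second, let $R(x,y,z)$ be an integral form of discriminant $d$ such that $R(x,y,0)$ is the norm form of $\OO_D$. The form $M$ attached to $R$ is $dz^2$. Applying the lemma to both $R$ and $L$, we see that
\begin{equation}\label{eq:contain}
\text{if $d\in V$, then $L$ represents every value of $R$.}
\end{equation}

\begin{lemma}\label{lem:start}
If $L$ represents $1,2,3$, then $\OO_D\subseteq L$ can be chosen so that $D=8$, or $D=4$ and $V$ meets $\{10,11,12\}$, or $D=7$ and $V$ meets $\{12,17,19,20,21\}$.
\end{lemma}

\begin{proof}
Suppose that $L$ contains no copy of $\OO_8$. Then $V$ contains no number $2D-a^2$ with $a\in\ZZ$. Otherwise Lemma~\ref{lem:key} would give $v_1$ with $Q(v_1)=2$ and $\alpha(v_1)=\varepsilon a$, and this vector is orthogonal to $\varepsilon\in\OO_D$.

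Since $3$ is represented, $3D-m$ is a norm for some $m\in V$. For $D=4$ this means $m\in\{2,3,4,7,8,10,11,12\}$. We have just excluded $4,7,8$, and hence also $2$. For $D=7$ it means $m\in\{3,5,7,10,12,13,14,17,19,20,21\}$. We have excluded $5,10,13,14$. If $m=7$, the lemma gives a vector orthogonal to $\OO_7$ representing $1$, and so a copy of $\OO_8$. In both cases, $3\in V$ implies $12\in V$.
\end{proof}

\section{Ternary forms of discriminant 11, 17 and 19}\label{sec:ternary}

Besides the three-square theorem, we quote two classical facts. First, a positive integer represented by a positive-definite integral form over every $\ZZ_\ell$ is represented by some form in its genus \cite[Chapter~9, Theorem~1.3]{Cassels}. Second, for each $p\in\{11,17,19\}$ there are exactly two classes of positive-definite integral ternary forms of discriminant $p$, those in Table~\ref{table:ternary}; see \cite{BI}.

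\begin{table}[ht]
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{r|l|l}
\hline
$11$ & $Q_{11}=x^2+y^2+xz+3z^2$ & $R_4=x^2+y^2+4z^2+xy+xz+yz$\\
$17$ & $Q_{17}=x^2+xy+2y^2+xz+2yz+3z^2$ & $R_6=x^2+y^2+6z^2+xy+xz+yz$\\
$19$ & $T$ & $T'=x^2+y^2+yz+5z^2$\\ \hline
\end{tabular}
\medskip
\caption{The classes of discriminant $11$, $17$ and $19$.}\label{table:ternary}
\end{table}

Such a form splits a hyperbolic plane over $\ZZ_\ell$ for $\ell\neq p$, and a unimodular plane over $\ZZ_p$. So each positive integer coprime to $p$ is represented by one of the two forms of discriminant $p$. Part (i) below is known \cite{JKS}; we include the short proof.

\begin{lemma}\label{lem:ternary}
{\rm(i)} The forms $Q_{11}$ and $Q_{17}$ are coprime-universal for $11$ and $17$, respectively.

{\rm(ii)} The form $T$ represents every positive $n$ with $19\nmid n$ and $n\not\equiv1\pmod3$.
\end{lemma}

\begin{proof}
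(i) We have $2R_c=x^2+y^2+(x+y+z)^2+(2c-1)z^2$. After permuting $x$, $y$ and $-x-y-z$, any representation by $R_c$ has $x\equiv y\pmod2$. Now
\[
R_c(a+b,a-b,z)=b^2+3a^2+2az+cz^2 ,
\]
which is $Q_{11}(2z,b,a)$ for $c=4$ and $Q_{17}(b-z,z-a,z+a)$ for $c=6$.

(ii) Suppose $n=T'(x,y,z)$, so that $n\equiv x^2-y^2-(y+z)^2\pmod3$. As $n\not\equiv1$, the square $x^2$ is congruent to $y^2$ or to $(y+z)^2$. Using the automorphs $y\mapsto-y-z$ and $x\mapsto-x$, we may assume $x=3s-y$. Then $n=T(2z-s,y-s,-s-z)$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $E>0$ satisfy $E\equiv7\pmod8$ or $E\equiv0,12\pmod{16}$. Suppose that $E$ is a non-zero square modulo $19$, or that $19$ divides $E$ exactly once. Then $7E=U^2+76\,\Nm(\beta)$ for some $U\in\ZZ$ and $\beta\in\OO_7$.
\end{lemma}

\begin{proof}
The adjoint forms $x^t(38A^{-1})x$ of $T$ and $T'$ are
\[
G=23x^2+11y^2+7z^2-10xy-6xz-2yz,\qquad G'=19x^2+4(5y^2-yz+z^2).
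\]
Since $7G=(7z-3x-y)^2+76(2x^2-xy+y^2)$, it is enough to represent $E$ by $G$.

If $x^tBx$ is in the genus of $G'$, then $38B^{-1}$ is integral with even diagonal and determinant $38$, these being local conditions. By Table~\ref{table:ternary}, every form in this genus is equivalent to $G$ or $G'$. The form $G'=(2z-y)^2+19(x^2+y^2)$ represents $E$ over $\ZZ_\ell$ for all odd $\ell$, by the hypothesis at $19$. It also does so over $\ZZ_2$, because $(E-19x^2)/4$ is an odd integer for some $x\in\{0,1,2\}$ and $5y^2-yz+z^2$ represents all $2$-adic units.

We may therefore assume that $G'$ represents $E$, that is, $E=a^2+19(b^2+c^2)$ with $a\equiv b\pmod2$. We can arrange that $a+b\equiv2c\pmod4$:
\begin{itemize}
\item If $a,b$ are odd, choose the sign of $a$.
\item If $a,b$ are even and $c$ is odd, then $E\equiv7\pmod8$, which forces $a+b\equiv2\pmod4$.
\item If $a,b,c$ are even, then $E/4\equiv0,3\pmod4$, so $a/2$ has the parity of $b/2$ or of $c/2$. Exchange $b$ and $c$ if necessary.
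\end{itemize}
Take $x=c$, $z=(2c-5b-a)/4$ and $y=z+2b$ in the identity
\[
4G=(4x-5y-3z)^2+19(y-z)^2+76x^2 .
\]
This gives $G(x,y,z)=E$.
\end{proof}

We shall also use the identity
\begin{equation}\label{eq:T}
16\,T=U^2+4X^2+19Z^2,\qquad U=3y-5z,\quad X=2x+y+z,\quad Z=y+z .
\end{equation}
An integer triple $(U,X,Z)$ comes from integers $x,y,z$ exactly when $X\equiv Z\pmod2$ and $U\equiv3Z\pmod8$.

\section{Two quaternary escalators}\label{sec:quaternary}

\begin{proposition}\label{prop:quat}
Let $D=7$. Suppose that there are $u,v\in L$ such that $M(zu+wv)$ is $19z^2+63w^2$ or $19z^2+17zw+40w^2$. Then $L$ is coprime-universal for $19$.
\end{proposition}

\begin{proof}
Let $n>0$ with $19\nmid n$. By \eqref{eq:contain} and Lemma~\ref{lem:ternary}, we may assume that $n\equiv1\pmod3$ and that $n$ is not a norm. The values of $n$ below $59$ that remain are
\begin{equation}\label{eq:small}
10,\ 13,\ 31,\ 34,\ 40,\ 52,\ 55 .
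\end{equation}

\emph{First form.} By Lemma~\ref{lem:key}, $L$ represents every value of $T+9w^2$. Each number in \eqref{eq:small} is a norm plus $9$, except for $40=4+36$. Let $n\geq59$, and choose $Z\in\{1,5,7\}$ with $19Z^2\equiv16n\pmod9$. Then $(16n-19Z^2)/9$ is positive and congruent to $5$ modulo $8$. By the three-square theorem it equals $a^2+4b^2+16w^2$ with $a,b$ odd. With $U=3a$ and $X=3b$ we obtain
\[
16(n-9w^2)=U^2+4X^2+19Z^2 .
\]
Here $U,X,Z$ are odd, so $U^2\equiv9Z^2\pmod{16}$. After a change of sign, $U\equiv3Z\pmod8$. By \eqref{eq:T}, $n-9w^2$ is a value of $T$.

\emph{Second form.} Put $E=76n-393w^2$, where $w=0$ if $n\equiv1\pmod4$, $w=1$ if $n$ is even, and $w=2$ if $n\equiv3\pmod4$. In the three cases we have $E\equiv12\pmod{16}$, $E\equiv7\pmod8$ and $E\equiv0\pmod{16}$. By \eqref{eq:small}, $E$ is positive. If $w=0$ then $19$ divides $E$ exactly once, and otherwise $E\equiv(5w)^2\not\equiv0\pmod{19}$. Lemma~\ref{lem:adjoint} gives
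\[
76\cdot7n=76\,\Nm(\beta)+U^2+2751w^2 .
\]
Since $2751=76\cdot40-17^2$, we have $U^2\equiv(17w)^2\pmod{76}$, and so $\pm U=38z+17w$ for some $z\in\ZZ$. Dividing by $76$ gives $7n=\Nm(\beta)+19z^2+17zw+40w^2$, and Lemma~\ref{lem:key} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:57}}\label{sec:57}

Neither $70$ nor $70-19$ is a norm from $\OO_7$, so $T$ misses $10$, and so does $F$.

Suppose that $F$ represents $57$. As $s^2+w^2\neq3$, the form $T$ then takes one of the values $19,38,57$. Since $-1$ is not a square modulo $19$, both $U$ and $X$ in \eqref{eq:T} are divisible by $19$. But $16\cdot57<38^2$, so $X=0$. Then $Z$ and $U$ are even, and the same bound gives $U=0$. Hence $8\mid Z$ and $76\mid T$, a contradiction.

Now let $n\neq10$ be coprime to $19$. If $n\not\equiv1\pmod3$, then $T$ represents $n$ by Lemma~\ref{lem:ternary}. If $n\equiv1\pmod3$ and $n>19$, then $T$ represents $n-19$ by the same lemma. There remain the norms $1,4,7,16$, and $13=T(0,2,1)$.

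Finally, let $n=19k$ with $k\neq3$. For $k=1,2,4$ we use $s^2+w^2$ alone. For $k\geq5$ the number $4k-19$ is positive and congruent to $1$ modulo $4$, so it can be written as $(2s)^2+(2w)^2+(4a+1)^2$. Then $k=s^2+w^2+4a^2+2a+5$, and \eqref{eq:T} gives
\[
T(-4a-1,\,5a+6,\,3a-4)=19(4a^2+2a+5).
\]
So $F$ represents $19k$. The last assertion of the theorem follows because $10,57\notin S_5$, and $57$ is the only exception coprime to $5$.\qed

\begin{remark}
One can check that $F$ represents $S_5$ without quoting any theorem. Each element of $S_5$ has the shape $x^2+xy+2y^2+19j$ with $j\in\{0,1,2\}$, apart from
\begin{gather*}
3=T(0,0,1),\quad 6=T(0,1,1),\quad 13=T(0,2,1),\quad 17=T(1,2,1),\\
31=T(3,2,1),\quad 34=T(3,0,1)+19,\quad 78=T(7,0,1)+19 .
\end{gather*}
\end{remark}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Let $L$ represent $1,2,3,5,6,7,10,14$ and miss some $t\in\{17,19,22,31,34,93,110\}$. Choose $\OO_D\subseteq L$ as in Lemma~\ref{lem:start}.

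\subsection{The cases $D=4$ and $D=7$}
Let $m\in V$ be the value given by Lemma~\ref{lem:start}. By \eqref{eq:sieve}, only the starred entries of Table~\ref{table:sieve} can occur.

\begin{table}[ht]
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{r|ccc|ccccc}
\hline
 & \multicolumn{3}{c|}{$D=4$} & \multicolumn{5}{c}{$D=7$}\\
$t\,\backslash\,m$ & $10$ & $11$ & $12$ & $12$ & $17$ & $19$ & $20$ & $21$\\ \hline
$17$ & \multicolumn{3}{c|}{$68_0$} & $107$ & $*$ & $100$ & $99$ & $98$\\
$34$ & \multicolumn{3}{c|}{$136_0$} & $226$ & $*$ & $162_2$ & $218$ & $154_2$\\
$19$ & $36_2$ & $65$ & $64$ & $121$ & $116$ & $*$ & $113$ & $112$\\
$22$ & $*$ & $*$ & $40_2$ & \multicolumn{5}{c}{$154_0$}\\
$110$ & $400_2$ & $*$ & $392_2$ & $758$ & $617_3$ & $751$ & $450_4$ & $749$\\
$31$ & $34_3$ & $113$ & $16_3$ & $169_2$ & $200$ & $198$ & $197$ & $196$\\
$93$ & $362$ & $361$ & $360$ & $639$ & $634$ & $632$ & $631$ & $567_2$\\ \hline
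\end{tabular}
\medskip
\caption{Norms of the shape $Dt-k^2m$. The subscript is $k$, omitted when $k=1$.}\label{table:sieve}
\end{table}

If $m=11$ or $m=17$, we are done by \eqref{eq:contain} and Lemma~\ref{lem:ternary}. Two stars are left.

\subsubsection*{The entry $D=4$, $t=22$, $m=10$}
As $6$ is represented, $V$ contains $c=24-\nu$ for some norm $\nu$. The number $88-c=64+\nu$ is not a norm, which leaves $c\in\{4,11,19,22\}$. Taking $k=2$ in \eqref{eq:sieve} removes $4$ and $22$.

Suppose that $M(u)=10$ and $M(v)=19$. The parity of $M$ is additive, by \eqref{eq:split}. So $M(u+v)$ and $M(u-v)$ are odd, hence congruent to $3$ modulo $4$, and their sum is $58$. Thus $88-M(u\pm v)$ are two non-norms in $[30,88]$, congruent to $1$ modulo $4$, with sum $118$. The candidates are $33,57,69,77$, and no two of them have this sum. Therefore $11\in V$, and we conclude as before.

\subsubsection*{The entry $D=7$, $t=19$, $m=19$}
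By \eqref{eq:split}, $-M$ is the square of a linear form modulo $7$. The positive non-norms up to $133$ that are congruent to $0,1,2,4$ modulo $7$ are
\begin{gather*}
15,21,30,35,39,42,51,57,60,65,70,78,84,\\
85,91,93,95,102,105,114,119,120,123,130,133 .
\end{gather*}
Subtract these from $133$, and remove $3,10,13,14,31$ by taking $k=2$ or $3$ in \eqref{eq:sieve}. We find that $V\cap[1,133]$ lies in
\[
\mathcal A=\{19,28,38,40,42,48,49,55,63,68,73,76,82,91,94,98,103,112,118\}.
\]
Take $u,v$ with $M(u)=19$ and $Q(v)=10$. Then $M(v)\leq70$, and $M(v)$ is not of the shape $19k^2$, since $70$ and $51$ are not norms. Replacing $v$ by a suitable $\pm v+ku$, we get
\[
M(zu+wv)=19z^2+bzw+cw^2,\qquad 0\leq b\leq19,\quad 0<c\leq70,\quad b^2\equiv76c\pmod7 .
\]
The three numbers $c$ and $19+c\pm b$ belong to $\mathcal A$. Running through the ten values of $c$ leaves
\[
(b,c)=(10,19),\ (4,40),\ (0,49),\ (11,68),\ (19,38),\ (0,63),\ (17,40).
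\]
In the first four cases $M(2u-v)=75,108,125,122$, and in the fifth $M(u-2v)=133$. None of these is in $\mathcal A$. The last two cases are covered by Proposition~\ref{prop:quat}.

\subsection{The case $D=8$ with $t\neq110$}
The numbers $17,19,22,34$ are norms, so $t=31$ or $t=93$. By \eqref{eq:contain} it suffices to show that $31\in V$.

Let $t=31$. As $7$ is represented, $V$ contains $m=56-\nu$, where $\nu$ is a norm and $192+\nu$ is not. This gives $m=31$ or
\[
m=8,\ 13,\ 18,\ 24,\ 38,\ 40,\ 45,\ 53 .
\]
For these eight values, $248-4m$ equals $216,196,176,152,96,88,68,36$. All are norms, contrary to \eqref{eq:sieve}.

Let $t=93$. As $5$ is represented, $V$ contains $m=40-\nu$, where $\nu$ is a norm and $704+\nu$ is not. This gives $m=31$ or
\[
m=2,\ 4,\ 8,\ 16,\ 23,\ 24,\ 29,\ 34,\ 37,\ 39 .
\]
These ten values are excluded by the following norms, written as in Table~\ref{table:sieve}:
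\[
726_3,\ 708_3,\ 712_2,\ 600_3,\ 652_2,\ 648_2,\ 19_5,\ 608_2,\ 411_3,\ 588_2 .
\]

\subsection{The case $D=8$ with $t=110$}
We show that this does not occur. No element of $V$ is congruent to $1$ or $3$ modulo $8$. By \eqref{eq:sieve}, every element of $V\cap[1,220]$ appears in Table~\ref{table:110}. To exclude the other values it is enough to take $k\leq2$, except that $12,29,45,61,87,95$ need $k=3$, and $5,38,52$ need $k=4$.

\begin{table}[ht]
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{c|l}
\hline
$m\bmod8$ & $m$\\ \hline
$0$ & $8,32,40,72,128,136,160,200$\\
$2$ & $10$, $90$, and all $m\equiv2\pmod{16}$\\
$4$ & $60,100,116,140,180$\\
$5$ & $85,117,125,165,173,213$\\
$6$ & $110,126,150,190$\\
$7$ & $15,103,135,159,167,175,191,215$\\ \hline
\end{tabular}
\medskip
\caption{Possible elements of $V\cap[1,220]$ when $D=8$ and $t=110$.}\label{table:110}
\end{table}

As $10$ is represented, $80-m$ is a norm for some $m\in V$, and the table gives $m\in\{8,32,72\}$. In the same way, $14$ gives an element of $V$ in $\{10,15,40,85,90,100,103,110\}$. Doubling a vector if necessary, we find $u,v\in L$ with
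\[
M(zu+wv)=az^2+bzw+cw^2,\qquad a\in\{32,72\},\quad c\in\{15,40,85,90,100,103,110\},
\]
and we may assume $0\leq b\leq2\sqrt{ac}$. Since $8\mid a$, Lemma~\ref{lem:key} lets us take $\alpha(u)=0$. Then $b=8\bigl(Q(u+v)-Q(u)-Q(v)\bigr)$ is divisible by $8$.

Let $c\neq90$. The value $a+c-b$ lies in $[1,182]$, so it is in the same row of Table~\ref{table:110} as $c$. The value $a+c+b$ is either in that row or larger than $220$. It is not $228,238,247$ or $254$, because $652,642,633,626$ are norms. This leaves the twelve triples with $c\neq90$ in Table~\ref{table:final}.

Let $c=90$. We have $880-M(2u\pm v)=2(395-2a\mp b)$. So both numbers $395-2a\mp b$ are non-norms, congruent to $3$ modulo $8$, in $[91,438]$. The candidates are
\[
91,115,155,195,203,235,259,299,315,355,371,395,403,427,435 .
\]
For $a=32$ their sum is $662=259+403=235+427$, and for $a=72$ it is $502=203+299$. There are no other decompositions, so we get the three remaining triples of Table~\ref{table:final}.

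\begin{table}[ht]
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{c|c|c||c|c|c}
\hline
$(a,b,c)$ & $(z,w)$ & $(x,y)$ & $(a,b,c)$ & $(z,w)$ & $(x,y)$\\ \hline
$(32,0,40)$ & $(2,1)$ & $(8,18)$ & $(72,72,85)$ & $(2,1)$ & $(19,1)$\\
$(32,64,40)$ & $(2,1)$ & $(24,2)$ & $(72,48,90)$ & $(1,2)$ & $(8,12)$\\
$(32,0,85)$ & $(3,1)$ & $(13,13)$ & $(72,72,100)$ & $(1,2)$ & $(16,2)$\\
$(32,72,90)$ & $(1,2)$ & $(12,10)$ & $(72,112,100)$ & $(2,1)$ & $(14,6)$\\
$(32,96,90)$ & $(1,1)$ & $(18,13)$ & $(72,0,103)$ & $(2,1)$ & $(17,10)$\\
$(32,0,103)$ & $(2,1)$ & $(1,18)$ & $(72,16,103)$ & $(2,1)$ & $(13,12)$\\
$(32,32,103)$ & $(3,1)$ & $(19,4)$ & $(72,40,103)$ & $(2,1)$ & $(11,12)$\\
 & & & $(72,160,103)$ & $(2,1)$ & $(13,0)$\\ \hline
\end{tabular}
\medskip
\caption{Solutions of $880=az^2+bzw+cw^2+x^2+2y^2$.}\label{table:final}
\end{table}

For each triple, Table~\ref{table:final} and Lemma~\ref{lem:key} show that $L$ represents $110$. This contradiction completes the proof.\qed

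\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

A coprime-universal form certainly represents $S_1\setminus p\ZZ$. Conversely, let $Q$ represent this set, which contains $1,2,3,5,6,7,10,14$. If $Q$ represents all of $S_1$, it is universal by the $290$-Theorem. Otherwise $Q$ misses an element of $S_1\cap p\ZZ$. This intersection is empty for $p\geq41$, and it equals
\[
\{22,110\},\qquad\{17,34\},\qquad\{19\},\qquad\{31,93\}
\]
for $p=11,17,19,31$, respectively. Theorem~\ref{thm:rigid}, together with the hypothesis on $Q_{31}$ when $p=31$, shows that $Q$ is coprime-universal.\qed

\begin{remark}
This is our only use of the $290$-Theorem, whose own proof is computer-assisted. We need just its statement, on which \cite{BC} also relies.
\end{remark}

\begin{remark}
The sieve \eqref{eq:sieve} applies to the other primes too, but more forms survive it. For instance, $x^2+2y^2+yz+5z^2$ misses $13$ and $23$, while $x^2+2y^2+xz+yz+5z^2$ misses $29$ and $37$. We have no analogue of Proposition~\ref{prop:quat} covering all their escalations. The cases $p=7,13,23,29,37$ therefore still rest on the computations in \cite{BC}. We have not repeated those computations for $p=5$, and we do not claim that $S_5\cup\{57\}$ solves Problem~\ref{problem}.
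\end{remark}

\begin{thebibliography}{99}

\bibitem{Barowsky} M.~Barowsky, W.~Damron, A.~Mejia, F.~Saia, N.~Schock and K.~Thompson, \emph{Classically integral quadratic forms excepting at most two values}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3661--3677.

\bibitem{Bhargava} M.~Bhargava, \emph{On the Conway--Schneeberger fifteen theorem}, Contemp. Math. \textbf{272} (2000), 27--37.

\bibitem{BH} M.~Bhargava and J.~Hanke, \emph{Universal quadratic forms and the 290-Theorem}, preprint.

\bibitem{BC} M.~Bordignon and G.~Cherubini, \emph{Coprime-universal quadratic forms}, arXiv:2406.01533 (2024). Statements and numbering refer to the arXiv text.

\bibitem{BI} H.~Brandt and O.~Intrau, \emph{Tabellen reduzierter positiver tern\"arer quadratischer Formen}, Abh. S\"achs. Akad. Wiss. Math.-Nat. Kl. \textbf{45} (1958), no.~4.

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

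\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DR} J.~DeBenedetto and J.~Rouse, \emph{Quadratic forms representing all integers coprime to 3}, Ramanujan J. \textbf{46} (2018), 431--446.

\bibitem{JKS} W.~C.~Jagy, I.~Kaplansky and A.~Schiemann, \emph{There are 913 regular ternary forms}, Mathematika \textbf{44} (1997), 332--341.

\bibitem{Kaplansky} I.~Kaplansky, \emph{The first nontrivial genus of positive definite ternary forms}, Math. Comp. \textbf{64} (1995), 341--345.

\bibitem{Oh} B.-K.~Oh, \emph{Regular positive ternary quadratic forms}, Acta Arith. \textbf{147} (2011), 233--243.

\bibitem{Rouse} J.~Rouse, \emph{Quadratic forms representing all odd positive integers}, Amer. J. Math. \textbf{136} (2014), 1693--1745.

\end{thebibliography}

\end{document}
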